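# A short proof of the Mellet–Vovelle theorem on extremal solutions of a mean curvature equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mellet and Vovelle showed that the Dirichlet problem for $-\operatorname{div}\big(\nabla u/\sqrt{1+|\nabla u|^2}\big)=H+\lambda u^p$ has a minimal weak solution exactly when $\lambda\ge0$ lies in a closed interval $[0,\lambda^*]$. We give a short proof, under weaker hypotheses, from textbook facts about $BV$ functions. It uses no elliptic regularity theory, no iteration scheme and no $L^\infty$ estimate along the branch. A separate section gives short proofs of their results on boundedness, radial regularity and a second radial solution.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded open set with $C^2$ boundary, and fix $p\ge1$. For $\lambda\ge0$ consider

$$-\operatorname{div}Tu=g_\lambda(u):=H+\lambda u^p,\quad u\ge0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega, \tag{$P_\lambda$}$$

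where $Tu=\nabla u/\sqrt{1+|\nabla u|^2}$. The area of the graph of $v\in BV(\Omega)$ is

$$A(v)=\int_\Omega\sqrt{1+|\nabla v|^2}\,dx+|D^sv|(\Omega),$$

and we set $A=\infty$ on $L^1\setminus BV$. Let $X$ be the space of functions in $BV(\Omega)\cap L^{p+1}(\Omega)$ with zero trace, and let $X_+$ be its nonnegative cone. As in [MV], a *weak solution* is a function $u\in X_+$ such that

$$\lim_{t\downarrow0}\frac{A(u+t\varphi)-A(u)}t\ge\int_\Omega g_\lambda(u)\varphi\qquad\text{for all }\varphi\in X.$$

It is *minimal* if it lies below every weak solution of $(P_\lambda)$.

Write $P$ for the perimeter in $\mathbb R^n$, $\Gamma$ for the mean curvature of $\partial\Omega$ with respect to the inner normal, and $d$ for the distance to $\partial\Omega$. We assume that $H\in C(\overline\Omega)$, $H\ge0$, $H\not\equiv0$, and:

- **(H1)** there is $\varepsilon_0>0$ with $\int_EH\le(1-\varepsilon_0)P(E)$ for all measurable $E\subset\Omega$;
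- **(H2)** $H<(n-1)\Gamma$ on $\partial\Omega$.

**Theorem 1.** *There is $\lambda^*\in(0,\infty)$ such that:*

1. *for every $\lambda\in[0,\lambda^*]$, problem $(P_\lambda)$ has a minimal weak solution $u_\lambda$;*
2. *for $\lambda>\lambda^*$ it has no weak solution;*
3. *the map $\lambda\mapsto u_\lambda$ is nondecreasing.*

This contains the main theorem of Mellet and Vovelle [MV, Theorem 2.7]. They assume (H1), $\partial\Omega\in C^3$, $H$ Lipschitz with $\inf H>0$, and $H\le(1-\varepsilon_0)(n-1)\Gamma$ on $\partial\Omega$. These assumptions imply ours.

### Previous work

The only proof of that theorem known to us is the original one [MV, §§3–6 and Appendix]. It first develops a relaxed formulation and a comparison principle in $BV$. It then constructs $u_\lambda$ for $\lambda<\lambda^*$ by monotone iteration. Each step invokes Giaquinta's existence and Lipschitz regularity theorem [Gia], whose hypothesis is checked by a compactness argument. A second induction shows that $u_\lambda$ is a one-sided minimizer. An $L^q$ bootstrap and a De Giorgi iteration then give a uniform $L^\infty$ bound, which is used to reach $\lambda^*$.

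Sub- and supersolution methods in $BV$ were developed by Le [L] and by Obersnel and Omari [OO]. Such methods start from a given supersolution, so they do not by themselves settle the endpoint $\lambda^*$. We use no result from any of these papers.

### What is new

We define a supersolution by what happens when a competitor is truncated by it, and we allow it to take the value $+\infty$. The resulting class is closed under minima and pointwise limits without any estimates, so a least supersolution exists for every $\lambda$. The proof then rests on three observations.

- If the least supersolution lies in $L^{p+1}$, a single minimization shows that it is a solution, that it is minimal, and that it is a one-sided minimizer.
- An explicit supersolution, infinite outside a collar of $\partial\Omega$, enforces the boundary condition.
- Comparison with $0$ gives $\lambda\int u_\lambda^{p+1}\le\frac{p+1}p|\Omega|$. This one inequality yields both $\lambda^*<\infty$ and existence at $\lambda^*$.

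The second observation also repairs a step in the arXiv text of [MV]. In the proof of Proposition 6.1 there, the zero trace of the limit $u^*$ is obtained by using $u^*$ as a competitor in Lemma 3.1 without the term $\int_{\partial\Omega}|u^*|$. This presupposes the conclusion.

Theorem 1 is proved completely in Sections 2 and 3. Section 4, which is not needed for it, proves the following complements. They correspond to [MV, Proposition 2.8 and Theorems 2.9–2.11]. We do not revisit higher regularity or the spectral statement [MV, Lemma 2.12].

**Theorem 2.** (a) *There is $C=C(\Omega,H,p)$ with $u_\lambda\le Cd$ in $\Omega$ for all $\lambda\in[0,\lambda^*]$.*

*If moreover $\Omega=B_R$ and $H$ is radial and positive, then:*

(b) *the $u_\lambda$, $0\le\lambda\le\lambda^*$, are radial classical solutions in $C^2(\overline\Omega)$ with uniformly bounded gradients;*

(c) *for $\lambda<\lambda^*$ close to $\lambda^*$ there are at least two classical solutions.*

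### Credit for ingredients

Minimizing below a supersolution is the variational form of Perron's method [St, §I.2]. Barriers with a vertical tangent go back to Finn [F] and Serrin [Se]. Our circular profile is the one used for radial classical solutions in [MV, Lemma 7.3]. Lemma 4 is the usual De Giorgi–Stampacchia truncation, as in [Gi1]. Playing one-sided minimality against inequality (2) below is an idea from [MV, §5]. Reaching an extremal parameter through an energy bound is familiar for semilinear equations [ABC], as is the convexity argument in Section 4.3 [Am].

## 2. Preliminaries

Write $\wedge$ and $\vee$ for minimum and maximum. Inequalities between functions hold almost everywhere. We use the following standard facts; see [AFP, Chapter 3] and [Gi2].

**(F1)** The functional $A$ is convex and lower semicontinuous on $L^1$. It satisfies $\int|Dv|\le A(v)$ and $A(v+\varphi)\le A(v)+\int|D\varphi|$. Bounded subsets of $BV(\Omega)$ are precompact in $L^1$.

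**(F2)** $A(v\wedge w)+A(v\vee w)\le A(v)+A(w)$, and the same holds for the area $A_U$ over an open set $U$. In particular $A(v_+)\le A(v)$.

**(F3)** A function $v\in BV(\Omega)$ has zero trace if and only if $r^{-n}\int_{\Omega\cap B_r(y)}|v|\to0$ as $r\to0$, for $\mathcal H^{n-1}$-a.e. $y\in\partial\Omega$. The Gauss–Green formula holds with traces. A $C^1$ hypersurface $S\subset\Omega$ contributes to $A(v)$ the integral over $S$ of the absolute jump of $v$.

**(F4)** Let $v\ge0$ be a $BV$ function with zero trace. Then

$$\int Hv\le(1-\varepsilon_0)\int|Dv|,\qquad \int v\le C_n|\{v>0\}|^{1/n}\int|Dv|.$$

The first inequality follows from (H1) and the coarea formula, the second from the inequalities of Hölder and Sobolev.

**(F5)** If $u\in BV(\Omega)$, $a\ge0$, $0<t\le\infty$ and $\varphi=(u-a)_+\wedge t$, then

$$A(u)-A(u-\varphi)\ge\int|D\varphi|-|\{a<u<a+t\}|.$$

Indeed, the coarea formula gives $\int|Du|=\int|D(u-\varphi)|+\int|D\varphi|$. The remainder $A(u)-\int|Du|$ is the integral of $\sqrt{1+|\nabla u|^2}-|\nabla u|\in(0,1]$, and $\nabla\varphi=0$ a.e. outside $\{a<u<a+t\}$.

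By convexity of $A$, a function $u\in X_+$ is a weak solution if and only if

$$A(v)-A(u)\ge\int g_\lambda(u)(v-u)\qquad\text{for all }v\in X. \tag{1}$$

It suffices to check (1) for $v\in X_+$, because $A(v_+)\le A(v)$ and $g_\lambda(u)\ge0$. By (1) and (F1), every weak solution satisfies

$$\int g_\lambda(u)\varphi\le\int|D\varphi|\qquad\text{for all }\varphi\in X. \tag{2}$$

## 3. Proof of Theorem 1

**Definition.** A measurable function $w:\Omega\to[0,\infty]$ is a *$\lambda$-supersolution* if

$$A(v\wedge w)+\int g_\lambda(w)(v-w)_+\le A(v)\qquad\text{for all }v\in X_+. \tag{3}$$

The integrand is taken to be $0$ where $w=\infty$. Note that (3) forces $v\wedge w\in X_+$.

**Lemma 1.**

(a) *Every weak solution of $(P_\lambda)$ is a $\lambda$-supersolution.*

(b) *If $w_j$ is a $\lambda_j$-supersolution, $\lambda_j\to\lambda$ and $w_j\to w$ a.e., then $w$ is a $\lambda$-supersolution.*

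(c) *For every $\lambda\ge0$ there is a least $\lambda$-supersolution $m_\lambda$, and it is nondecreasing in $\lambda$.*

*Proof.* (a) By (F2) and (1),

$$A(v)-A(v\wedge u)\ge A(v\vee u)-A(u)\ge\int g_\lambda(u)(v-u)_+.$$

(b) By dominated convergence, $v\wedge w_j\to v\wedge w$ in $L^1$. Apply (F1) and Fatou's lemma to (3).

(c) Let $w_1,w_2$ be $\lambda$-supersolutions. Apply (3) to the pairs $(v,w_1)$ and $(v\wedge w_1,w_2)$, and add. Since $g_\lambda(w_i)\ge g_\lambda(w_1\wedge w_2)$, we find that $w_1\wedge w_2$ is a $\lambda$-supersolution.

The class is nonempty, since it contains $w\equiv\infty$. We can therefore choose a nonincreasing minimizing sequence for $\int\arctan w$ in it. By (b), its limit $m_\lambda$ attains the infimum. For any $\lambda$-supersolution $w$, the function $m_\lambda\wedge w$ is also one, so $m_\lambda\le w$.

Finally, a $\mu$-supersolution is a $\lambda$-supersolution when $\lambda\le\mu$. Hence $m_\lambda\le m_\mu$. ∎

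**Lemma 2.** *For every $\lambda\ge0$ there is a $\lambda$-supersolution $b$ with $b\le Cd$ near $\partial\Omega$.*

*Proof.* Near $\partial\Omega$, and up to it, $d$ is $C^2$ with $|\nabla d|=1$. On $\partial\Omega$ we have $-\Delta d=(n-1)\Gamma$ [GT, §14.6]. By (H2), we can fix $\kappa>0$ with $-\Delta d\ge H+2\kappa$ on $\partial\Omega$. For small $\rho>0$ put

$$N=\{x\in\Omega:d<\rho\},\qquad S=\{x\in\Omega:d=\rho\},\qquad s(t)=1-\kappa(\rho-t),$$

and define

$$b=\int_0^{d}\frac{s(t)\,dt}{\sqrt{1-s(t)^2}}\ \text{ in }N,\qquad b=\infty\ \text{ in }\Omega\setminus N.$$

The integrand is at most $(\kappa(\rho-t))^{-1/2}$. So $b\in W^{1,1}(N)$, $b\le2\sqrt{\rho/\kappa}$ in $N$, and $b\le Cd$ near $\partial\Omega$.

The field $Tb=s(d)\nabla d$ is $C^1$ on $\overline N$. On $S$ it equals the outer unit normal of $N$. As $\rho\to0$, we have $s(d)\to1$ and $b\to0$ uniformly in $N$. We can thus fix $\rho$ so small that

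$$-\operatorname{div}Tb=-s(d)\Delta d-\kappa\ge H+\lambda b^p\quad\text{in }N.$$

Let $v\in X_+$ and $\varphi=(v-b)_+\in BV(N)$. The trace of $\varphi$ on $\partial\Omega$ is zero. We use in turn (F2), the convexity of $\sqrt{1+|\cdot|^2}$ together with $|Tb|\le1$, and Gauss–Green:

$$A_N(v)-A_N(v\wedge b)\ge A_N(b+\varphi)-A_N(b)\ge\int_NTb\cdot D\varphi\ge\int_Ng_\lambda(b)\varphi+\int_S\varphi\,d\mathcal H^{n-1}. \tag{4}$$

Here the trace on $S$ is taken from $N$. Outside $N$ we have $v\wedge b=v$. Across $S$, the absolute jump of $v\wedge b$ exceeds that of $v$ by at most $\varphi$. The last term in (4) covers this excess, and (3) follows. ∎

For $v\in X_+$ and $w:\Omega\to[0,\infty]$ put

$$J_\lambda(v)=A(v)-\int Hv-\frac\lambda{p+1}\int v^{p+1},\qquad K(w)=\{v\in X_+:v\le w\}.$$

**Lemma 3.** *If $w$ is a $\lambda$-supersolution and $u$ minimizes $J_\lambda$ on $K(w)$, then $u$ is a weak solution of $(P_\lambda)$.*

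*Proof.* Let $v\in X_+$. The inequality $J_\lambda(u)\le J_\lambda(v\wedge w)$ and the convexity of $t\mapsto t^{p+1}$ give

$$A(v\wedge w)-A(u)\ge\int g_\lambda(u)(v\wedge w-u).$$

By (3) and $u\le w$,

$$A(v)-A(v\wedge w)\ge\int g_\lambda(u)(v-v\wedge w).$$

The sum of these two inequalities is (1). ∎

For Theorem 1, the next lemma is needed only at $\lambda=0$.

**Lemma 4.** *Let $w\ge0$ be a $BV$ function with zero trace. Suppose that, for some $\varepsilon>0$ and all large $k$,*

$$A(w)-A(w\wedge k)\le(1-\varepsilon)\int|D(w-k)_+|.$$

*Then $w$ is bounded.*

*Proof.* Put $y(k)=\int(w-k)_+$. This function is Lipschitz, and $-y'(k)=|\{w>k\}|$ a.e. For large $k$, (F5) gives $\varepsilon\int|D(w-k)_+|\le|\{w>k\}|$. By (F4), it follows that $y\le C(-y')^{1+1/n}$. Thus $(y^{1/(n+1)})'\le-c<0$ as long as $y>0$, and $y$ vanishes at some finite $k$. ∎

**Proof of Theorem 1.** Let $\Lambda=\{\lambda\ge0:m_\lambda\in L^{p+1}(\Omega)\}$. By Lemma 1(c), $\lambda\in\Lambda$ implies $[0,\lambda]\subset\Lambda$.

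*Step 1: $(P_\lambda)$ is solvable if and only if $\lambda\in\Lambda$, and then $m_\lambda$ is its minimal solution.*

Every weak solution lies above $m_\lambda$ by Lemma 1(a). So solvability implies $\lambda\in\Lambda$.

Conversely, let $\lambda\in\Lambda$. On $K(m_\lambda)$ the difference $A-J_\lambda$ is bounded, so a minimizing sequence for $J_\lambda$ is bounded in $BV$. A subsequence converges a.e., and in $L^{p+1}$ by domination, to some $u\in BV$ with $0\le u\le m_\lambda$. By Lemma 2, $m_\lambda\le Cd$ near $\partial\Omega$, so $u$ has zero trace. By (F1), $u$ minimizes $J_\lambda$ on $K(m_\lambda)$.

Lemma 3 shows that $u$ is a weak solution. Hence $u\ge m_\lambda$, and so $u=m_\lambda$. We write $u_\lambda=m_\lambda$ and record that

$$J_\lambda(u_\lambda)\le J_\lambda(v)\qquad\text{for all }v\in K(u_\lambda). \tag{5}$$

*Step 2: $\Lambda$ contains a positive number.*

By (F4), for small $\eta,\varepsilon>0$ the function $\widetilde H=H+\eta$ satisfies $\int\widetilde Hv\le(1-\varepsilon)\int|Dv|$ for all $v\ge0$ with zero trace. For small $\eta$ it also satisfies (H2). Let $b$ be given by Lemma 2 for the data $(\widetilde H,0)$ in place of $(H,\lambda)$.

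All elements of $\{v\in BV:0\le v\le b\}$ have zero trace, so $A(v)-\int\widetilde Hv\ge\varepsilon\int|Dv|$ on this set. By (F1) and (F4), this functional has a minimizer $w$ there. Comparison with $w\wedge k$ gives the hypothesis of Lemma 4. Hence $w$ is bounded, and in particular $w\in X_+$.

Lemmas 3 and 1(a), for the data $(\widetilde H,0)$, now give

$$A(v\wedge w)+\int(H+\eta)(v-w)_+\le A(v)\qquad\text{for all }v\in X_+.$$

So $w$ is a bounded $\lambda$-supersolution of the original problem whenever $\lambda\|w\|_\infty^p\le\eta$. All such $\lambda$ belong to $\Lambda$.

*Step 3: $\Lambda$ is bounded and closed.*

Let $\lambda\in\Lambda$ and $u=u_\lambda$. Taking $\varphi=u$ in (2) and $v=0$ in (5) gives

$$\int Hu+\lambda\int u^{p+1}\le A(u)\le|\Omega|+\int Hu+\frac\lambda{p+1}\int u^{p+1}.$$

Therefore

$$\lambda\int u_\lambda^{p+1}\le\frac{p+1}p|\Omega|. \tag{6}$$

The zero function is not a weak solution, because $H\not\equiv0$ while $A(t\varphi)-A(0)=O(t^2)$ for $\varphi\in C_c^\infty(\Omega)$. Thus $u_\lambda\ge u_0\not\equiv0$, and (6) shows that $\lambda^*:=\sup\Lambda$ is finite.

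Take $\lambda_j\uparrow\lambda^*$ in $\Lambda$. By (6) and monotone convergence, the $u_{\lambda_j}$ increase to a function $u^*\in L^{p+1}$. By Lemma 1(b), $u^*$ is a $\lambda^*$-supersolution. Hence $m_{\lambda^*}\le u^*$, and $\Lambda=[0,\lambda^*]$. Together with Step 1 and Lemma 1(c), this proves the theorem. ∎

## 4. Proof of Theorem 2

Since $u_{\lambda_j}\le u_{\lambda^*}\le u^*$, the limit $u^*$ equals $u_{\lambda^*}$.

Parts (a) and (b) both come from removing a horizontal slab from the subgraph of $u=u^*$. For $a,t>0$ let $\varphi=(u-a)_+\wedge t$. By (2), (F5) and (5),

$$\int g_{\lambda^*}(u)\varphi-|\{a<u<a+t\}|\le A(u)-A(u-\varphi)\le\int H\varphi+\lambda^*\int_\Omega\int_{u-\varphi}^us^p\,ds\,dx.$$

The quantity $\int_{u-\varphi}^u(u^p-s^p)\,ds$ is nonnegative, and it is at least $\frac p2a^{p-1}t^2$ where $u\ge a+t$. Hence

$$\tfrac12\lambda^*p\,a^{p-1}t^2\,|\{u^*\ge a+t\}|\le|\{a<u^*<a+t\}|. \tag{7}$$

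### 4.1. Boundedness

Taking $t=1$ and $a=k\ge1$ in (7) gives

$$(1+\lambda^*/2)\,|\{u^*\ge k+1\}|\le|\{u^*\ge k\}|.$$

So $u^*\in L^q$ for every finite $q$, and $g:=g_{\lambda^*}(u^*)\in L^n$. By (1) and the inequalities of Hölder and Sobolev,

$$A(u^*)-A(u^*\wedge k)\le\int g\,(u^*-k)_+\le C_n\|g\|_{L^n(\{u^*>k\})}\int|D(u^*-k)_+|.$$

The coefficient tends to $0$ as $k\to\infty$, so $u^*$ is bounded by Lemma 4. Together with Lemma 2, this gives $u_\lambda\le u^*\le Cd$ in $\Omega$. ∎

### 4.2. Radial regularity

Rotations preserve the set of weak solutions, so $u_\lambda$ is radial. We identify radial functions with their profiles, taken right-continuous. For these, the trace is $v(R-)$ and

$$A(v)=|S^{n-1}|\int_0^Rr^{n-1}\big(\sqrt{1+v'^2}\,dr+|D^sv|\big).$$

Put

$$\sigma_\lambda[v](r)=r^{1-n}\int_0^r(H+\lambda v_+^p)\,s^{n-1}ds,\qquad\psi(\sigma)=\frac\sigma{\sqrt{1-\sigma^2}}.$$

Let $u=u_\lambda$ and $\sigma=\sigma_\lambda[u]$. By (a), $\sigma$ is Lipschitz on $[0,R]$ with $\sigma(0)=0$. It is positive for $r>0$.

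Given $\delta>0$ and a finite signed measure $\nu$ on $(\delta,R)$, let $\varphi(r)=\nu((r,R))$. Then $\varphi\in X$ and $D\varphi=-\nu$. By Fubini's theorem,

$$\int_0^Rg_\lambda(u)\varphi\,r^{n-1}dr=\int\sigma r^{n-1}d\nu.$$

We make two choices of $\nu$ in (1), with $v=u+\varphi$.

- Take $\nu=th\,dr$ with $h\in C_c(0,R)$, and let $t\to0^\pm$. This gives $\sigma=-u'/\sqrt{1+u'^2}$ a.e. Hence $\sigma\le1$ everywhere and $u'=-\psi(\sigma)$ a.e.
- Take $\nu=D^su$ restricted to $(\delta,R)$. This gives $\int_\delta^Rr^{n-1}(|D^su|+\sigma D^su)\le0$. Hence $D^su$ is nonpositive and is concentrated on $\{\sigma=1\}$.

So $u$ is strictly decreasing, and

$$u(r)-u(r')\ge\int_r^{r'}\psi(\sigma)\qquad(0<r<r'\le R), \tag{8}$$

with equality if $\max\sigma<1$.

We claim that $\sigma_*:=\sigma_{\lambda^*}[u^*]<1$ on $[0,R]$. By (8) and (a), $\int_{R-h}^R\psi(\sigma_*)\le Ch$. This gives $\sigma_*(R)<1$.

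For $0<r<r'<R$, apply (7) with $a=u^*(r')>0$ and $a+t=u^*(r)$:

$$\tfrac12\lambda^*p\,u^*(r')^{p-1}\big(u^*(r)-u^*(r')\big)^2r^n\le(r')^n-r^n.$$

Thus $u^*\in C^{1/2}_{\rm loc}(0,R)$, and the same holds for $\sigma_*'=g_{\lambda^*}(u^*)-(n-1)\sigma_*/r$.

Suppose $\sigma_*(r_0)=1$ with $0<r_0<R$. This is a maximum, so $\sigma_*'(r_0)=0$ and $1-\sigma_*(r_0+h)\le Ch^{3/2}$ for small $h>0$. Then $\psi(\sigma_*(r_0+h))\ge ch^{-3/4}$, and (8) gives

$$u^*(r_0)-u^*(r_0+h)\ge ch^{1/4}.$$

This contradicts $u^*\in C^{1/2}_{\rm loc}$ and proves the claim.

For every $\lambda\le\lambda^*$ we now have $\sigma_\lambda[u_\lambda]\le\max\sigma_*<1$. So equality holds in (8):

$$u_\lambda(r)=\int_r^R\psi(\sigma_\lambda[u_\lambda]),\qquad|u_\lambda'|\le\psi(\max\sigma_*).$$

Since $u_\lambda$ is continuous, $\sigma_\lambda[u_\lambda]$ is $C^1$ on $[0,R]$ and vanishes at $0$. Hence $u_\lambda\in C^2(\overline{B_R})$, and it solves $(P_\lambda)$ pointwise. ∎

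### 4.3. A second solution

We will use the following remark. A nonnegative $w\in C^2(\overline\Omega)$ with $-\operatorname{div}Tw\ge g_\lambda(w)$ is a $\lambda$-supersolution. This is computation (4) with $N=\Omega$ and $S=\emptyset$.

Let $a^*=u^*(0)$, and consider the shooting problem

$$v(r)=a-\int_0^r\psi(\sigma_\lambda[v]).$$

Truncate $v_+$ at $a^*+1$ in the definition of $\sigma_\lambda$, and truncate the argument of $\psi$ at a level in $(\max\sigma_*,1)$. We obtain a Volterra equation with Lipschitz nonlinearities and bounded kernel $(s/r)^{n-1}$. By Picard's method and Gronwall's lemma, it has a unique solution $v_{a,\lambda}\in C[0,R]$, which depends continuously on $(a,\lambda)$.

Since $v_{a^*,\lambda^*}=u^*$, the truncations are inactive in an open rectangle around $(a^*,\lambda^*)$. In this rectangle, each zero of $\Phi(a,\lambda):=v_{a,\lambda}(R)$ gives a classical solution. It is nonnegative because it is decreasing.

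*Claim 1: in this rectangle, $\Phi(a,\lambda^*)<0$ for $a\ne a^*$.*

Otherwise $v=v_{a,\lambda^*}$ is nonnegative, and so it is a $\lambda^*$-supersolution. Then $v\ge u^*$ and $a>a^*$, so $\sigma:=\sigma_{\lambda^*}[v]>\sigma_*$ on $(0,R]$. Put $w(r)=\int_r^R\psi\big(\frac{\sigma+\sigma_*}2\big)$. Since $\psi$ is strictly convex on $[0,1)$, there are $c,\varepsilon>0$ with

$$\frac{v+u^*}2-w\ge\int_r^R\Big[\frac{\psi(\sigma)+\psi(\sigma_*)}2-\psi\Big(\frac{\sigma+\sigma_*}2\Big)\Big]\ge c(R-r)\ge\varepsilon w.$$

Consequently

$$-\operatorname{div}Tw=H+\lambda^*\,\frac{v^p+(u^*)^p}2\ge H+\lambda^*(1+\varepsilon)^pw^p.$$

Thus $\lambda^*(1+\varepsilon)^p\in\Lambda$, which is a contradiction.

*Claim 2: for $\lambda<\lambda^*$ there is $a_\lambda$ with $\Phi(a_\lambda,\lambda)>0$, and $a_\lambda\to a^*$ as $\lambda\uparrow\lambda^*$.*

The averages of $(u^*)^p$ over the balls $B_r$, $0<r\le R$, have a positive lower bound. So we can choose $0<\varepsilon<\min(1,\lambda^*-\lambda)$ with $\sigma_\lambda[u^*+\varepsilon]\le\sigma_*$. The order-preserving map

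$$v\mapsto\varepsilon+\int_r^R\psi(\sigma_\lambda[v])$$

then sends $\{v\in C[0,R]:u_\lambda\le v\le u^*+\varepsilon\}$ into itself. Its iterates starting from $u_\lambda$ are increasing and equi-Lipschitz, so they converge to a fixed point $v$.

Put $a_\lambda=v(0)$. By uniqueness $v=v_{a_\lambda,\lambda}$, so $\Phi(a_\lambda,\lambda)=\varepsilon>0$. Also $u_\lambda(0)\le a_\lambda\le a^*+\varepsilon$. The gradient bound in (b) makes the convergence $u_\lambda\to u^*$ uniform, so $a_\lambda\to a^*$.

To conclude, fix $a_-<a^*<a_+$ close to $a^*$. For $\lambda<\lambda^*$ close to $\lambda^*$, the two claims give $a_-<a_\lambda<a_+$ and

$$\Phi(a_\pm,\lambda)<0<\Phi(a_\lambda,\lambda).$$

Hence $\Phi(\cdot,\lambda)$ has at least two zeros. ∎
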